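\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sVW}{\mathsf{sVW}}
\newcommand{\sBr}{\mathsf{sBr}}
\newcommand{\smallpic}[1]{\begin{matrix}\begin{tikzpicture}[scale=.5]#1\end{tikzpicture}\end{matrix}}

\begin{document}

\title[The basis theorem for the affine VW supercategory]
{A short proof of the basis theorem for the affine VW supercategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the basis theorem of Balagovi\'c et al.\ for the
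morphism spaces of the affine VW supercategory. A dimension count shows that a single linear
relation among the proposed basis diagrams would force the dots on parallel strings to be
algebraically dependent. This is excluded by a short calculation in the group algebra of a
symmetric group. The proof needs no Lie superalgebras, Verma modules or rewriting theory, and it
does not assume the basis theorem for the Brauer supercategory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Degenerate affine Hecke algebras and their periplectic analogue}
Higher Schur--Weyl duality for $\mathfrak{gl}_n$ is governed by the degenerate affine Hecke
algebra. This algebra has a basis whose elements are products of a permutation and a monomial in
commuting variables $y_1,\dots,y_m$. For the periplectic Lie superalgebra $\mathfrak p(n)$, its
place is taken by the \emph{affine VW supercategory} $\sVW$ of Balagovi\'c, Daugherty,
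Entova-Aizenbud, Halacheva, Hennig, Im, Letzter, Norton, Serganova and Stroppel \cite{B+}.
Permutations are replaced by Brauer diagrams with odd cups and caps, and the $y_i$ are drawn as
dots. The main theorem of \cite{B+} says that each morphism space has a basis indexed by the ways
to pair the endpoints and to assign a number of dots to each pair. One consequence,
\cite[Corollary~3]{B+}, is that the dots $y_1,\dots,y_m$ on $m$ parallel strings are algebraically
independent.

\subsection*{From independent dots to a basis}
We reverse this implication. Bending strings identifies every non-zero morphism space with some
$\Hom(2m,0)$. Modulo diagrams with fewer dots, a diagram joining the endpoints $i$ and $j$ is
annihilated by $y_i-y_j$. Hence, for a given pairing $e$, the polynomial
\[
\Delta=\prod_{i<j,\ \{i,j\}\notin e}(y_i-y_j)
\]
annihilates the diagrams of all other pairings. It turns any relation involving $e$ into a relation
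involving $e$ alone. By symmetry every pairing then satisfies such a relation, and the diagrams
with at most $k$ dots span a space of dimension $O(k^{m-1})$. This leaves no room for a polynomial
algebra in $m$ variables inside $\End(m)\cong\Hom(2m,0)$.

It therefore suffices to show that a non-zero polynomial in the dots is a non-zero morphism. For
this we let the dots act by the Jucys--Murphy elements of a symmetric group.

\subsection*{Links to earlier proofs}
In \cite{B+}, linear independence is obtained from an action on tensor products with a Verma module
for $\mathfrak p(n)$, defined by a substitute for the Casimir element. The filtration by dots is
compared with the PBW filtration through an auxiliary graded category. Each diagram is then given a
pair of test vectors, from which its caps, cups, through strings and dots are reconstructed.
Barbier and Schelstraete \cite[Proposition~5.38]{BS} recently gave a second proof. It applies their
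theory of monoidal Gr\"obner systems, which covers many other categories and reduces the problem to
the confluence of a list of critical branchings. For the affine periplectic Brauer algebras, which
correspond to the endomorphism spaces of $\sVW$, Chen and Peng \cite[Theorem~5.1]{CP} adapt the
method of Nazarov \cite[Section~4]{N}. They map into periplectic Brauer algebras with additional
strings, whose diagram basis is taken as known, and separate the images of all the proposed basis
elements there.

The dimension count above removes the need to tell different Brauer diagrams apart in a
representation, and to put a filtration on that representation. To our knowledge this reduction is
new. Its first step resembles the usual proof of the linear independence of characters, and products
of differences of dots also occur in the description of the centre in \cite[Section~5]{B+}.

The other ingredients are known, and we include their proofs. Bending is a standard device, used
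for instance in \cite{RS}. The relations of Lemma~\ref{lem:rel}, the argument that dotted loops
vanish, and the spanning statement are in \cite[Section~2]{B+}. The action of undotted diagrams on
tensor space goes back to Moon \cite{M}, see also \cite{KT}. Its extension by Jucys--Murphy
operators appears in \cite{B+,CP,C}. The use of additional strings and of cycle lengths in
Lemma~\ref{lem:key} is the symmetric group case of Nazarov's argument.

\subsection*{Plan of the paper}
Section~\ref{sec:def} contains the definitions and the statement of the theorem. In
Section~\ref{sec:span} we straighten diagrams, which gives spanning. In Section~\ref{sec:action} we
construct the action on tensor space, and in Section~\ref{sec:indep} we prove linear independence.

\section{Definitions and the main theorem}\label{sec:def}

Here we recall the category $\sVW$, with the sign conventions of \cite{B+}, and state the basis
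theorem. All vector spaces are over $\C$.

\subsection{The supercategories $\sVW$ and $\sBr$}
The strict monoidal supercategory $\sVW$ has objects $p\in\NN_0$, with tensor product given by
addition. Its generating morphisms are
\[
s=\smallpic{\draw (0,0)--(1,1) (1,0)--(0,1);}:2\to2,\qquad
b=\smallpic{\draw (0,0) arc(180:0:.5);}:2\to0,\qquad
b^*=\smallpic{\draw (0,0) arc(-180:0:.5);}:0\to2,\qquad
y=\smallpic{\draw (0,0)--(0,1);\fill (0,.5) circle(.14);}:1\to1,
\]
where $s,y$ are even and $b,b^*$ are odd. We write $\bar f$ for the parity of $f$, and draw a
composite $fg$ with $f$ above $g$. For a generator $g$ put $g_i=1_{i-1}\otimes g\otimes 1_r$, where
$r$ is determined by the context. The defining relations are
\begin{align}
s_i^2&=1, & s_is_{i+1}s_i&=s_{i+1}s_is_{i+1},\tag{R1}\\
b_ib_{i+1}^*&=-1, & b_{i+1}b_i^*&=1,\tag{R2}\\
s_{i+1}b_i^*&=s_ib_{i+1}^*, & s_ib_i^*&=-b_i^*,\tag{R3}\\
y_{i+1}&=s_iy_is_i+s_i+b_i^*b_i, & b_i(y_{i+1}-y_i)&=b_i.\tag{R4}
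\end{align}
As in any monoidal supercategory \cite{BE}, homogeneous morphisms $f:p\to q$ and $g:p'\to q'$
satisfy the \emph{height move}
\begin{equation}\tag{H}
(1_q\otimes g)(f\otimes 1_{p'})=(-1)^{\bar f\bar g}(f\otimes 1_{q'})(1_p\otimes g).
\end{equation}
In particular the $y_i$ commute. Explicitly, $\sVW$ is the linear category generated by all
$s_i,b_i,b_i^*,y_i$, subject to (R1)--(R4) in all positions and to (H) for pairs of these
generators. Omitting $y$ and (R4) defines the \emph{Brauer supercategory} $\sBr$. Unless indicated
otherwise, $\Hom$ and $\End$ refer to $\sVW$.

\subsection{Diagrams and their types}
A \emph{diagram} is a composable word in the $s_i,b_i,b_i^*,y_i$. Its picture consists of strings
joining the endpoints in pairs, and possibly of closed \emph{loops}; both may carry dots. The pairing
of the endpoints is called the \emph{connector} of the diagram. The \emph{type} of a loop-free
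diagram is its connector together with the number of dots on each string.

Let $\Hom(p,q)^{\le k}$ be the span of the diagrams $p\to q$ with at most $k$ dots, and let
$\Hom(p,q)^{\le-1}=0$. Choose one loop-free diagram $p\to q$ of each type. Denote the set of chosen
diagrams by $S^\bullet_{p,q}$, and the subset of those with at most $k$ dots by $S^{\le k}_{p,q}$.

\begin{theorem}[Basis Theorem]\label{thm:main}
For all $p,q,k\in\NN_0$ and every such choice, $\Hom(p,q)^{\le k}$ has basis $S^{\le k}_{p,q}$.
Hence $\Hom(p,q)$ has basis $S^\bullet_{p,q}$.
\end{theorem}

The normal dotted diagrams of \cite{B+} are one such choice. There, a particular loop-free diagram
is fixed for each connector, and dots are placed at the left ends of cups and caps and at the bottom
ends of through strings. Thus Theorem~\ref{thm:main} contains \cite[Theorem~2]{B+}.

\section{Spanning sets}\label{sec:span}

In this section we reduce the theorem to the spaces $\Hom(2m,0)$, and bring the diagrams in these
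spaces to a standard form.

\subsection{Consequences of the relations}

\begin{lemma}[Bending]\label{lem:bend}
The maps
\begin{align*}
\Hom(p+1,q)&\to\Hom(p,q+1), & f&\mapsto (f\otimes 1_1)\,b^*_{p+1},\\
\Hom(p,q+1)&\to\Hom(p+1,q), & g&\mapsto b_{q+1}\,(g\otimes 1_1)
\end{align*}
are isomorphisms of filtered vector spaces.
\end{lemma}

\begin{proof}
Both maps preserve the number of dots. By (H) and (R2), their composites are
\[
b_{q+1}(f\otimes1_2)b^*_{p+1}=\pm f\,b_{p+2}b^*_{p+1}=\pm f,\qquad
b_{q+1}(g\otimes1_2)b^*_{p+1}=\pm b_{q+1}b^*_{q+2}\,g=\pm g,
\]
with signs depending only on the parities of $f$ and $g$.
\end{proof}

On diagrams, bending moves the rightmost endpoint from the bottom to the top, or back. So it carries
a set of representatives of the types to another such set. There are no diagrams $p\to q$ when $p+q$
is odd. It therefore suffices to prove Theorem~\ref{thm:main} for $(p,q)=(2m,0)$.

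\begin{lemma}[Caps and loops]\label{lem:rel}\leavevmode
\begin{itemize}
\item[(a)] In $\sBr$ and in $\sVW$ we have $b_is_{i+1}=b_{i+1}s_i$, $\;b_is_i=b_i$ and $b_ib_i^*=0$.
\item[(b)] In $\sVW$ we have $b_1fb_1^*=0$ for every polynomial $f$ in the $y_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may take $i=1$, with no further strings. The proof of Lemma~\ref{lem:bend} applies to $\sBr$
too, so the first two identities can be checked after bending:
\begin{gather*}
b_1s_2b_3^*=b_1s_3b_2^*=s_1b_1b_2^*=-s_1=b_2b_3^*s_1=b_2s_1b_3^*,\\
b_1s_1b_2^*=b_1s_2b_1^*=b_2s_1b_1^*=-b_2b_1^*=-1=b_1b_2^*.
\end{gather*}
The third follows from $bb^*=bsb^*=-bb^*$.

(b) We have $(y_2-y_1)b^*=-b^*$, because bending the two sides gives
\[
b_2(y_2-y_1)b_1^*=b_2(y_3-1-y_1)b_1^*=y-1-y=-b_2b_1^*.
\]
Together with (R4) this yields $b_1fb_1^*=b_1(y_2-y_1)fb_1^*=b_1f(y_2-y_1)b_1^*=-b_1fb_1^*$.
\end{proof}

Lemma~\ref{lem:rel}(a) and (R3) give
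\begin{equation}\label{eq:shift}
b_{i+1}=b_is_{i+1}s_i,\qquad b_{i+1}^*=s_is_{i+1}b_i^*.
\end{equation}
In each of these identities the two sides are loop-free and have the same connector. By (R1) and
(H), every permutation $w\in\fS_p$ defines an element of $\End(p)$, and (R4) gives
\begin{equation}\label{eq:perm}
wy_i-y_{w(i)}w\in\End(p)^{\le0}.
\end{equation}

\subsection{Straightening}
Call a diagram $2m\to0$ a \emph{cap diagram} if it is a word in the $s_i$ and $b_i$ only.

\begin{lemma}\label{lem:cap}
Every connector $c$ on $\{1,\dots,2m\}$ is the connector of a cap diagram $d_c$. Any other cap
diagram with connector $c$ equals $\pm d_c$.
\end{lemma}

\begin{proof}
Using \eqref{eq:shift} and $wb_1=b_1(1_2\otimes w)$, we can rewrite any cap diagram as $b_1^mw$ with
$w\in\fS_{2m}$, without changing its connector. That connector is $w^{-1}(c_0)$, where
$c_0=\{\{1,2\},\{3,4\},\dots\}$. The group $\fS_{2m}$ is transitive on connectors, so it remains to
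show that the stabiliser of $c_0$ fixes $b_1^m=\pm b^{\otimes m}$ up to sign. The stabiliser is
generated by the elements $s_{2i-1}$, which reverse a pair, and $s_{2i}s_{2i-1}s_{2i+1}s_{2i}$, which
exchange two neighbouring pairs. For the former we have $bs=b$. For the latter, \eqref{eq:shift} and
(H) give
\[
b\,b_1s_2s_1s_3s_2=b\,b_2s_3s_2=b\,b_3=-b\,b_1.\qedhere
\]
\end{proof}

Fix such a $d_c$ for each $c$. If $\{i,j\}\in c$, then $d_c=\pm d'b_1w$ for a cap diagram $d'$ and a
permutation $w$ with $w(i)=1$ and $w(j)=2$. Hence \eqref{eq:perm} and (R4) show that
\begin{equation}\label{eq:kill}
d_c(y_i-y_j)\in\Hom(2m,0)^{\le0}\qquad\text{for }\{i,j\}\in c.
\end{equation}

\begin{proposition}\label{prop:span}
Let $d:2m\to0$ be a diagram with $k$ dots, and work modulo $\Hom(2m,0)^{\le k-1}$. If $d$ has a
loop, then $d\equiv0$. Otherwise $d\equiv\pm d_c\mu$, where $\mu$ is a monomial in the $y_i$ and
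$d_c\mu$ has the same type as $d$.
\end{proposition}

\begin{proof}
By \eqref{eq:shift} we may assume that $d$ is a word in the $s_i$, $y_i$, $b_1$ and $b_1^*$. We use
induction on its length, for all $m$ and $k$ at once. The empty word is trivial, so let $d=d'g$ with
$g$ a single letter. If $d'$ has a loop, we are done by induction. If not, induction lets us replace
$d'$ by a diagram $d_c\mu$ of the same type. This affects neither the presence of a loop in $d$ nor,
if there is none, the type of $d$.

If $g=y_i$, there is nothing more to do. If $g=s_i$ or $g=b_1$, slide $\mu$ down through $g$ by
\eqref{eq:perm} or (H), and apply Lemma~\ref{lem:cap} to $d_cg$.

Now let $g=b_1^*$. Then $d$ has a loop exactly when $\{1,2\}\in c$. In that case $d_c=\pm d''b_1$
for a cap diagram $d''$, and $d_c\mu b_1^*=0$ by Lemma~\ref{lem:rel}(b). Otherwise, use
\eqref{eq:kill} to move the dots at positions $1$ and $2$ to the other ends of their strings. The
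monomial then slides through $b_1^*$ by (H). The point $2$ is paired with some $j\ge3$, so
Lemma~\ref{lem:cap} gives $d_c=\pm d''b_2(1_2\otimes w)$, where $d''$ is a cap diagram and the
permutation $1_2\otimes w$ sends $j$ to $3$. Therefore
\[
d_cb_1^*=\pm d''b_2b_1^*w=\pm d''w,
\]
and $d''w$ is a cap diagram with the same connector as $d$. Every dot has stayed on its string, so
Lemma~\ref{lem:cap} completes the proof.
\end{proof}

\section{The action on tensor space}\label{sec:action}

We now let $\sVW$ act on the tensor powers of a superspace. The action will be used only to show
that polynomials in the dots do not vanish.

\subsection{The superspace $V$}
Let $V$ have a basis of even vectors $v_1,\dots,v_n$ and odd vectors $v_{1'},\dots,v_{n'}$. Linear
maps are tensored by the rule $(f\otimes g)(u\otimes v)=(-1)^{\bar g\bar u}f(u)\otimes g(v)$. Define
an even map $\sigma$ and odd maps $\beta:V\otimes V\to\C$ and $\beta^*:\C\to V\otimes V$ by
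\begin{gather*}
\sigma(u\otimes v)=(-1)^{\bar u\bar v}v\otimes u,\qquad
\beta(v_r\otimes v_{r'})=\beta(v_{r'}\otimes v_r)=1,\\
\beta^*(1)=\sum_{r=1}^n(v_r\otimes v_{r'}-v_{r'}\otimes v_r),
\end{gather*}
with $\beta$ zero on all other pairs of basis vectors. Clearly $\sigma$ satisfies (R1), and
$\sigma\beta^*=-\beta^*$. For homogeneous $v\in V$ we have
\begin{align*}
\beta_1\beta_2^*v&=(-1)^{\bar v}\sum_r\bigl(\beta(v\otimes v_r)v_{r'}-\beta(v\otimes v_{r'})v_r\bigr)=-v,\\
\beta_2\beta_1^*v&=\sum_r\bigl(\beta(v_{r'}\otimes v)v_r+\beta(v_r\otimes v)v_{r'}\bigr)=v,\\
\sigma_2\beta_1^*v&=\sum_r\bigl((-1)^{\bar v}v_r\otimes v\otimes v_{r'}-v_{r'}\otimes v\otimes v_r\bigr)
=\sigma_1\beta_2^*v.
\end{align*}
So $\sigma,\beta,\beta^*$ satisfy the relations of $\sBr$, and hence those of
Lemma~\ref{lem:rel}(a).

\subsection{Jucys--Murphy operators}
Consider the even operator $\Omega=\sigma+\beta^*\beta$ on $V\otimes V$. For $i\ne j$, let
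$\Omega_{ij}$ be $\Omega$ applied to the factors $i$ and $j$ of $V^{\otimes p}$. That is,
$\Omega_{ij}=w(\Omega\otimes1)w^{-1}$ for any permutation $w$ with $w(1)=i$ and $w(2)=j$, acting
through $\sigma$. Then $w\Omega_{ij}w^{-1}=\Omega_{w(i)w(j)}$ for all $w\in\fS_p$. Put
\[
Y_j=\sum_{i<j}\Omega_{ij}.
\]

\begin{lemma}\label{lem:three}
For $j>i+1$ and $l<i$ we have
\[
\beta_i(\Omega_{ij}+\Omega_{i+1,j})=0,\qquad
(\Omega_{ij}+\Omega_{i+1,j})\beta_i^*=0,\qquad
\beta_i(\Omega_{l,i+1}-\Omega_{li})=0.
\]
\end{lemma}

\begin{proof}
Permuting the factors on one side of the pair $i,i+1$ makes $j$, respectively $l$, adjacent to this
pair. So we may work with three factors. There (R2), (R3) and Lemma~\ref{lem:rel}(a) give
\[
\beta_1\Omega_{23}=\beta_2(\sigma_1-1),\qquad
\Omega_{23}\beta_1^*=(\sigma_1+1)\beta_2^*,\qquad
\beta_2\Omega_{12}=\beta_1(\sigma_2+1).
\]
Now use $\Omega_{13}=\sigma_1\Omega_{23}\sigma_1=\sigma_2\Omega_{12}\sigma_2$, together with
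$\beta\sigma=\beta$ and $\sigma\beta^*=-\beta^*$. The three expressions in the lemma become
\[
\beta_2(\sigma_1-1)(\sigma_1+1),\qquad
(1-\sigma_1)(\sigma_1+1)\beta_2^*,\qquad
\beta_1(\sigma_2+1)(\sigma_2-1),
\]
and these vanish because $\sigma^2=1$.
\end{proof}

\begin{proposition}\label{prop:functor}
There is a linear functor $F$ from $\sVW$ to vector spaces with $F(p)=V^{\otimes p}$ which sends
$s_i,b_i,b_i^*,y_i$ to $\sigma_i,\beta_i,\beta_i^*,Y_i$, respectively.
\end{proposition}

\begin{proof}
Only the relations involving dots remain to be checked. The first relation in (R4) holds because
$Y_{i+1}=\sigma_iY_i\sigma_i+\Omega_{i,i+1}$. For the second, Lemmas~\ref{lem:three} and
\ref{lem:rel}(a) give
\[
\beta_i(Y_{i+1}-Y_i)=\beta_i\Omega_{i,i+1}=\beta_i\sigma_i+\beta_i\beta_i^*\beta_i=\beta_i.
\]

We turn to the height moves. The operator $Y_j$ is even and acts on the first $j$ factors, so it
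commutes with $\sigma$, $\beta$ and $\beta^*$ applied to the right of these. It also commutes with
them when they are applied to the left of the $j$-th factor. Precisely, for $j>i+1$ we have
\[
\sigma_iY_j=Y_j\sigma_i,\qquad \beta_iY_j=Y_{j-2}\beta_i,\qquad Y_j\beta_i^*=\beta_i^*Y_{j-2}.
\]
Indeed, conjugation by $\sigma_i$ permutes the summands of $Y_j$. In the other two cases
$\Omega_{ij}+\Omega_{i+1,j}$ contributes zero by Lemma~\ref{lem:three}, and the remaining summands
do not involve the factors $i$ and $i+1$. Finally, for $i<j$ the operator $Y_i$ is a sum of
composites of $\sigma$, $\beta$ and $\beta^*$ applied to the left of the $j$-th factor. Hence
$Y_iY_j=Y_jY_i$.
\end{proof}

\section{Linear independence}\label{sec:indep}

We first show that the dots are algebraically independent, and then deduce
Theorem~\ref{thm:main} by counting dimensions.

\subsection{Polynomials in the dots}

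\begin{lemma}\label{lem:key}
If $h$ is a non-zero polynomial in $m$ variables, then $h(y_1,\dots,y_m)\ne0$ in $\End(m)$.
\end{lemma}

\begin{proof}
Let $N=\deg h$ and take $n=N+m$. The functor $F$ sends $1_N\otimes h(y_1,\dots,y_m)$ to the operator
$h(Y_{N+1},\dots,Y_{N+m})$ on $V^{\otimes n}$. The permutations of $v_1\otimes\dots\otimes v_n$ span
a copy of the regular representation of $\fS_n$. Since $\beta$ vanishes on pairs of even vectors,
$Y_j$ acts on this subspace as the sum of transpositions $X_j=\sum_{i<j}(i,j)$. It is thus enough to
show that $h(X_{N+1},\dots,X_{N+m})\neq0$ in $\C\fS_n$.

Expand a monomial $X_{N+1}^{\lambda_1}\cdots X_{N+m}^{\lambda_m}$ of degree at most $N$ into products
of transpositions $(i,N+j)$. Each transposition moves at most one of the points $1,\dots,N$. So a
product can move all these points only if it has $N$ factors, and their entries $i$ are
$1,\dots,N$ in some order. Such a product consists of $m$ disjoint cycles, and the cycle through
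$N+j$ has length $\lambda_j+1$. In particular it does move all of $1,\dots,N$, and it determines
$\lambda$.

Choose a monomial of degree $N$ occurring in $h$, and such a product $\pi$ in its expansion. Then
$\pi$ arises from no other monomial of $h$. Its coefficient in $h(X_{N+1},\dots,X_{N+m})$ is
therefore a positive multiple of the coefficient of the chosen monomial, and is non-zero.
\end{proof}

By Lemmas~\ref{lem:bend} and \ref{lem:key}, we have for all $m,k\in\NN_0$
\begin{equation}\label{eq:lower}
\dim\Hom(2m,0)^{\le k}=\dim\End(m)^{\le k}\ge\binom{k+m}{m}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume that $(p,q)=(2m,0)$. Consider the graded vector space
\[
G=\bigoplus_{k\ge0}\Hom(2m,0)^{\le k}/\Hom(2m,0)^{\le k-1}.
\]
The polynomial ring $R=\C[y_1,\dots,y_{2m}]$ and the group $\fS_{2m}$ act on $G$ from the right by
composition. For each connector $c$ let
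\[
R_c=R/\bigl(y_i-y_j:\{i,j\}\in c\bigr).
\]
This is a polynomial ring in $m$ variables, one for each pair in $c$, so its monomials correspond to
the types with connector $c$. By \eqref{eq:kill} there is a homomorphism of graded $R$-modules
\[
\varphi:\bigoplus_cR_c\longrightarrow G,\qquad (f_c)_c\longmapsto\sum_cd_cf_c.
\]
By Proposition~\ref{prop:span}, $\varphi$ is surjective, and up to sign it sends each monomial to
the class of the chosen diagram of the corresponding type.

We claim that $\varphi$ is injective. Otherwise its kernel contains a homogeneous element $(f_c)_c$
with $f_e\ne0$ for some connector $e$. Put
\[
\Delta=\prod_{i<j,\ \{i,j\}\notin e}(y_i-y_j).
\]
Every connector $c\ne e$ contains a pair which is not in $e$, so $\Delta$ is zero in $R_c$. In the
domain $R_e$, on the other hand, each factor of $\Delta$ is non-zero. Multiplying the relation
$\sum_cd_cf_c=0$ by $\Delta$ thus gives
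\[
d_eh=0\ \text{ in }G,\qquad\text{where }0\ne h=f_e\Delta\in R_e.
\]
So $d_eR$ is a graded quotient of $R_e/(h)$. By \eqref{eq:perm} and Lemma~\ref{lem:cap} we have
$(d_eR)w=d_{w^{-1}(e)}R$ for $w\in\fS_{2m}$. Hence all the $d_cR$ are isomorphic to $d_eR$ as graded
vector spaces. Their sum is $G$. Writing $t$ for the number of connectors and $r=\deg h$, we obtain
\[
\dim\Hom(2m,0)^{\le k}\le t\left[\binom{k+m}{m}-\binom{k-r+m}{m}\right]\qquad\text{for all }k\ge r.
\]
The terms of degree $m$ in $k$ cancel on the right, so for large $k$ this contradicts
\eqref{eq:lower}.

Thus $\varphi$ is an isomorphism, and the chosen diagrams with exactly $k$ dots give a basis of
$\Hom(2m,0)^{\le k}/\Hom(2m,0)^{\le k-1}$. By induction on $k$, the set $S^{\le k}_{2m,0}$ is a
basis of $\Hom(2m,0)^{\le k}$. Taking the union over $k$ finishes the proof. \qed

\subsection{The Brauer supercategory}
As in \cite{B+}, the known basis theorem for $\sBr$ (see \cite{BE,KT,M}) comes out as a special
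case.

\begin{corollary}
The space $\Hom_{\sBr}(p,q)$ has basis $S^{\le0}_{p,q}$.
\end{corollary}

\begin{proof}
For undotted diagrams the arguments of Section~\ref{sec:span} take place in $\sBr$, with
$b_1b_1^*=0$ in place of Lemma~\ref{lem:rel}(b). So $S^{\le0}_{p,q}$ spans. It is linearly
independent because its image in $\sVW$ is.
\end{proof}

\end{document}
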